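\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf R}
\newcommand{\nab}{\langle\nabla\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cx}{\mathcal X}
\newcommand{\cw}{\mathcal W}
\newcommand{\cn}{\mathcal N}
\newcommand{\ci}{\mathcal I}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp l.w.p. for quadratic Schr\"odinger equations]
{The sharp range of local well-posedness for quadratic Schr\"odinger equations with fractional derivatives in $\R^{1+1}$}
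\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55 (35B30, 35B65, 35R25)}
\keywords{Schr\"odinger equations, normal forms, nonlinear smoothing, norm inflation}

\begin{abstract}
We find all $\be\ge0$ and $s\in\R$ for which the equation $u_t+iu_{xx}=\nab^\be[u^2]$ is locally well-posed in $H^s(\R)$. They are given by $\be\le\frac12$ and $s\ge-1$, with the single exception of the pair $(\be,s)=(\frac12,-1)$. Oh and Stefanov obtained the range $\be<\frac12$, $s>\be-1$, and conjectured ill-posedness at $\be=\frac12$. The proof uses a normal form which is built on the unknown function and is estimated through its product structure.

We also show that $u-e^{-it\p_x^2}u(0)$ gains $\frac12-\be$ derivatives over the data, with an arbitrarily small loss at $s=-1$, and that this is optimal. Outside the well-posedness range we prove norm inflation for smooth solutions if $\be\le1$, and non-existence of solutions in $H^s$, $s>\frac12$, if $\be>1$.
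\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\left|
\begin{array}{l}
u_t+iu_{xx}=\nab^\be[u^2],\qquad (t,x)\in\R_+\times\R,\\
u(0,x)=u_0\in H^s(\R),
\end{array}\right.
\end{equation}
where $u$ is complex valued and $\be\ge0$. We ask how large $\be$ and how small $s$ may be if \eqref{eq} is to be locally well-posed. We begin with the earlier results that are closest to this question.

The case $\be=0$ is well understood. Data in $L^2$ are covered by the work of Tsutsumi, \cite{Tsu}, and Kenig-Ponce-Vega, \cite{KPV96}, reached $s>-\frac34$ through bilinear estimates in $X^{s,b}$ spaces. Bejenaru-Tao, \cite{BT}, modified these spaces and proved well-posedness for $s\ge-1$, together with ill-posedness for $s<-1$. We refer to Kishimoto, \cite{K09}, and Kishimoto-Tsugawa, \cite{KT}, for other constructions of such spaces, and to Iwabuchi-Ogawa, \cite{IO}, and Kishimoto, \cite{K19}, for norm inflation below $H^{-1}$.

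A full derivative, on the other hand, is too much: Christ, \cite{Christ}, showed that the nonlinearity $uu_x$ leads to ill-posedness in every $H^s$. Recently Kondo-Okamoto, \cite{KO1}, considered the nonlinearity $u|\nabla|^\be u$. For the Schr\"odinger dispersion they proved well-posedness for large $s$ when $\be\le\frac12$, and norm inflation when $\be>\frac12$, the latter for solutions in the class of distributions introduced by Nakanishi-Wang, \cite{NW}. They do not address low regularity well-posedness.

The problem \eqref{eq} with fractional $\be$ and rough data was studied by Oh-Stefanov, \cite{OS}, who adapted the normal form method of Shatah, \cite{Sh}. For $0\le\be<\frac12$ and $\be-1<s<-\frac12$ they proved local well-posedness, the smoothing property $u-e^{-it\p_x^2}u_0\in L^\infty_tH^{-1/2}_x$, and a Lipschitz estimate in $H^{-1/2}$. They suggested that the threshold $\be-1$ is sharp, and conjectured that some form of ill-posedness occurs at $\be=\frac12$. We are not aware of a later improvement of their range. We show that the threshold is in fact $s=-1$ for all $\be\le\frac12$, and that at $\be=\frac12$ the problem is well-posed for every $s>-1$.

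Since $u^2$ has no meaning for general $u\in C_tH^s$ with $s<0$, we define rough solutions as limits of regular ones, as in \cite{BT}. Put $\bar s=\max(s,2)$. We say that \eqref{eq} is \emph{locally well-posed in $H^s$} if for every $R>0$ there are $T>0$ and a continuous map $u_0\mapsto u$ from the ball $\{\|u_0\|_{H^s}<R\}$ into $C([0,T];H^s)$ with the following property. If $u_0\in H^{\bar s}$, then $u$ is a solution in $C([0,T];H^{\bar s})$, and it is the only solution in $C([0,T'];H^{\bar s})$ for each $T'\le T$. Such a map is unique, by density. Let
$$
\cw=\{(\be,s):\ 0\le\be\le\tfrac12,\ s\ge-1\}\setminus\{(\tfrac12,-1)\}.
$$

\begin{theorem}\label{theo:1}
Let $\be\ge0$ and $s\in\R$. The problem \eqref{eq} is locally well-posed in $H^s(\R)$ if and only if $(\be,s)\in\cw$.

Moreover, let $(\be,s)\in\cw$. Put $\theta=\frac12-\be$ if $s>-1$, and fix any $\theta\in[0,\frac12-\be)$ if $s=-1$. For every $R>0$ there are $T,C>0$ such that the following hold on the ball $\{\|u_0\|_{H^s}<R\}$. The solution map is analytic, $u$ satisfies \eqref{eq} in the sense of distributions, and $u_0\in H^\si$, $\si\ge s$, implies $u\in C([0,T];H^\si)$. Any two solutions $u,u'$ with data $u_0,u_0'$ satisfy
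\begin{equation}\label{smooth}
\big\|u-u'-e^{-it\p_x^2}(u_0-u_0')\big\|_{C([0,T];H^{s+\theta})}\le C\|u_0-u_0'\|_{H^s}.
\end{equation}
In particular $u-e^{-it\p_x^2}u_0\in C([0,T];H^{s+\theta})$, and
\begin{equation}\label{lip}
\|u-u'\|_{C([0,T];H^\si)}\le (C+1)\|u_0-u_0'\|_{H^\si},\qquad s\le\si\le s+\theta.
\end{equation}
\end{theorem}

The next theorem contains the ``only if'' part, and shows that the gain $\theta$ cannot be increased. A \emph{smooth solution} is one that belongs to $C([0,T];H^k)$ for all $k$.

\begin{theorem}\label{theo:2}
Let $\ve>0$.
\begin{enumerate}
\item[(a)] If $0\le\be\le1$ and $(\be,s)\notin\cw$, there are $T\in(0,\ve)$ and a smooth solution of \eqref{eq} with $\|u_0\|_{H^s}<\ve$ and $\|u(T)\|_{H^s}>1/\ve$.
\item[(b)] If $\be>1$ and $s>\frac12$, there is $u_0$ with $\|u_0\|_{H^s}<\ve$ for which \eqref{eq} has no solution in $C([0,T];H^s)$, for any $T>0$.
\item[(c)] Let $(\be,s)\in\cw$. Suppose that $\theta>\frac12-\be$, or that $s=-1$ and $\theta=\frac12-\be$. Then there are $T\in(0,\ve)$ and a smooth solution with $\|u_0\|_{H^s}<\ve$ and $\|u(T)-e^{-iT\p_x^2}u_0\|_{H^{s+\theta}}>1/\ve$.
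\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item If $s>\be-1$, then $s+\frac12-\be>-\frac12$. Hence \eqref{smooth} and \eqref{lip} contain, and improve, the $H^{-1/2}$ statements of \cite{OS}. For $\be=0$, the range $s\ge-1$ is that of \cite{BT}, and part (a) of Theorem~\ref{theo:2} is due to \cite{IO}.
\item The scaling index of \eqref{eq} is $\be-\frac32$. At $\be=\frac12$ we thus cover the whole subcritical range, and the excluded corner is the critical space.
\item In the distributional formulation, $u^2$ is the limit of the squares of the frequency truncations of $u$. For rough data, uniqueness is meant in the sense of the definition above. We make no claim of unconditional uniqueness.
\item For $\be>1$ and $s\le\frac12$, what we prove is that the definition fails because data in $H^{2}$ need not have solutions in $C_tH^2$. We do not prove norm inflation there.
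\end{itemize}

The substitution $u=\nab^\be z$ turns
\begin{equation}\label{zeq}
z_t+iz_{xx}=[\nab^\be z]^2
\end{equation}
into \eqref{eq}. With $H^{2+\be}$ in the role of $H^2$ in the definition, we obtain the following corollary. The range found in \cite{OS} was $\be<\frac12$, $s>2\be-1$.

\begin{corollary}
The equation \eqref{zeq}, $\be\ge0$, is locally well-posed in $H^s$ if and only if either $\be<\frac12$ and $s\ge\be-1$, or $\be=\frac12$ and $s>-\frac12$.
\end{corollary}

Let us describe the method. Take a free wave $v$ with frequencies in $[N,N+1]$, normalized in $H^s$. On a unit time interval, $\nab^\be[v^2]$ has size $N^{\be-1-s}$ in $X^{s,-1/2}$, which explains the threshold $\be-1$. Its contribution to the $H^s$ norm of the solution is only $N^{\be-2-s}$, so the loss comes from the norm. We therefore write $u=v+B(v,v)$, where the normal form $B$ collects all interactions of two waves of comparable frequency that lie near the parabola, and we never measure $B(v,v)$ in an $X^{s,b}$ space. When it re-enters the nonlinearity, we expand it into its two factors and use the transversality of the resulting three or four waves. In \cite{OS} the normal form is built on the free solution, and one term is already treated in this trilinear way. Here it is built on the unknown $v$. From \cite{BT} we borrow a weight that penalizes negative time frequencies.

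The plan of the paper is as follows. Section~\ref{sec:2} contains the function spaces and the standard estimates. In Section~\ref{sec:31} we construct the normal form, and in Section~\ref{sec:32} we estimate it. The main multilinear estimate is proved in Section~\ref{sec:33}, and the positive part of Theorem~\ref{theo:1} follows in Section~\ref{sec:34}. Section~\ref{sec:4} is devoted to Theorem~\ref{theo:2}.

\section{Notations and preliminary estimates}\label{sec:2}

\subsection{Fourier transform and dyadic decomposition}
We write $\wh g(\xi)=\int ge^{-ix\xi}dx$ and $\wt u(\tau,\xi)=\iint ue^{-i(t\tau+x\xi)}dtdx$. The inverse space-time transform of $f$ is $\check f$, and $S(t)=e^{-it\p_x^2}$. For $\ze=(\tau,\xi)$ we put $\la=\tau-\xi^2$, and similarly for $\ze_j=(\tau_j,\xi_j)$. If $\ze=\ze_1+\ze_2$, then
\begin{equation}\label{res}
\la=\la_1+\la_2-2\xi_1\xi_2.
\end{equation}
In Sections~\ref{sec:2} and \ref{sec:3}, the frequencies $N,N_j,K_j$ range over $\{1,2,4,\dots\}$. We set $I_1=\{|\xi|<2\}$ and $I_N=\{N\le|\xi|<2N\}$ for $N\ge2$. The symbol $\one_{I}$ denotes the indicator of $\xi\in I$.

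\subsection{Weighted $X^{s,b}$ spaces}
Fix $0<\de<\frac1{10}$ and $b=\frac12+\de$. Let
$$
\|f\|_a=\|\jb\la^af\|_{L^2(\R^2)},\qquad w(\tau)=1+\max(0,-\tau),\qquad
\|u\|_{\cx^{s,a}}=\|\jb\xi^sw\wt u\|_a .
$$
The weight satisfies
\begin{equation}\label{weight}
w(\tau)\le1+|\la|,\qquad
\kappa(\tau_1,\tau_2):=\frac{w(\tau_1+\tau_2)}{w(\tau_1)w(\tau_2)}\le1 .
\end{equation}
Since $b>\frac12$, we have $\cx^{s,b}\subset C(\R;H^s)$. Fix $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[-1,1]$.

\begin{lemma}\label{le:lin}
We have $\|\psi(t)S(t)g\|_{\cx^{s,b}}\les\|g\|_{H^s}$. There is a linear operator $\ci$, bounded from $\cx^{s,b-1}$ to $\cx^{s,b}$ for all $s$, such that $\ci F(t)=\int_0^tS(t-t')F(t')dt'$ for $|t|\le1$.
\end{lemma}

\begin{proof}
The transform of $\psi S(t)g$ is $\wh\psi(\la)\wh g(\xi)$, so the first claim follows from \eqref{weight}. Define
$$
\wh{\ci F}(t,\xi)=\frac{e^{it\xi^2}}{2\pi}\int k(t,\la)\wt F(\la+\xi^2,\xi)\,d\la,
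$$
where $k=\psi(t)(e^{it\la}-1)/(i\la)$ for $|\la|\le1$, and $k=(e^{it\la}-\psi(t))/(i\la)$ for $|\la|>1$. This is the Duhamel integral when $|t|\le1$. The functions $k(\cdot,\la)$, $|\la|\le1$, form a bounded subset of $C_0^\infty$. Hence
$$
|\wt{\ci F}(\tau,\xi)|\les\jb\la^{-1}|\wt F(\tau,\xi)|+\jb\la^{-10}\int\jb{\tau'-\xi^2}^{-1}|\wt F(\tau',\xi)|\,d\tau'.
$$
The bound follows from Cauchy-Schwarz, $b>\frac12$ and \eqref{weight}.
\end{proof}

\subsection{Strichartz and bilinear estimates}
The following facts are standard.

\begin{lemma}\label{le:tools}
All functions below are non-negative.
\begin{enumerate}
\item[(i)] $\|g\|_{L^2_\xi L^1_\tau}+\|\check g\|_{L^6_{t,x}}+\|\check g\|_{L^8_tL^4_x}\les\|g\|_b$.
\item[(ii)] For $M>0$ and either sign,
$$
\iint_{|\xi_1-\xi_2|\ge M}g_1(\ze_1)g_2(\ze_2)F(\ze_1\pm\ze_2)\,d\ze_1d\ze_2\les M^{-1/2}\|g_1\|_b\|g_2\|_b\|F\|_{L^2}.
$$
\item[(iii)] If $h$ is supported in $\xi\in I_N$, then
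$$
\iint f_1(\ze_1)f_2(\ze_2)h(\ze_1+\ze_2)\,d\ze_1d\ze_2\les N^{1/2}\|f_1\|\,\|f_2\|\,\|h\|,
$$
where any one of the three norms is $L^2_\xi L^1_\tau$ and the other two are $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) consists of Cauchy-Schwarz and the Strichartz estimates in $X^{0,b}$, see \cite[Sections 2.3 and 2.6]{Tao}. For (ii), fix $\la_1,\la_2$. The map $(\xi_1,\xi_2)\mapsto(\xi_1^2\pm\xi_2^2,\xi_1\pm\xi_2)$ is at most two-to-one off the diagonal, and its Jacobian has modulus $2|\xi_1-\xi_2|$. Apply Cauchy-Schwarz in $(\xi_1,\xi_2)$ and integrate in $\la_1,\la_2$, using $b>\frac12$. For (iii), apply Young's inequality in the $\tau$ variables, and then in the $\xi$ variables, with the factor coming from $h$ in $L^1(I_N)$.
\end{proof}

We say that two factors of a multilinear integral are \emph{$M$-transversal} on a region if their spatial frequencies differ by $\gtrsim M$ there. Suppose that the factors have $\|\cdot\|_b\les1$. By (ii), an $M$-transversal pair combines into a function of $\ze_1\pm\ze_2$ with $L^2$ norm $\les M^{-1/2}$. By the $L^6$ bound in (i), any three factors combine into a function with $L^2$ norm $\les1$. We shall estimate integrals by splitting their factors into two groups and applying Cauchy-Schwarz.

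\section{Proof of Theorem \ref{theo:1}: well-posedness}\label{sec:3}

Let $(\be,s)\in\cw$ and let $\theta$ be as in Theorem~\ref{theo:1}. We choose $\de$ so that
\begin{equation}\label{delta}
4\de<(s+1)+(\tfrac12-\be-\theta).
\end{equation}
For $\mu\ge1$, the function $\mu^{\be-2}u(\mu^{-2}t,\mu^{-1}x)$ solves
\begin{equation}\label{meq}
u_t+iu_{xx}=m(D)[u^2],\qquad |m(\xi)|\le\jb\xi^\be,
\end{equation}
with $m(\xi)=(\mu^{-2}+\xi^2)^{\be/2}$. The $H^s$ norm of its data is at most
$$
\mu^{\be-\frac32+\max(0,-s)}\|u_0\|_{H^s},
$$
and the exponent is negative on $\cw$. It is therefore enough to solve \eqref{meq} on $[0,1]$ for small data, with constants independent of $m$.

\subsection{Construction of the normal form}\label{sec:31}
Call a pair $(N_1,N_2)$ \emph{balanced} if $N_1,N_2\ge2$ and $\frac12\le N_1/N_2\le2$. Let $\Pi=\{\ze:|\la|\le\xi^2/100\}$ and
$$
E=\{(\ze_1,\ze_2)\in\Pi\times\Pi:\ \xi_1\in I_{N_1},\ \xi_2\in I_{N_2}\text{ for a balanced pair }(N_1,N_2)\}.
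$$
On $E$ we have $\frac14<|\xi_1/\xi_2|<4$, hence $|\la_1|+|\la_2|\le|\xi_1\xi_2|$. By \eqref{res},
\begin{equation}\label{onE}
|\la|\ge N_1N_2\quad\text{and}\quad\tau>0\qquad\text{on }E .
\end{equation}
Split $vv'=[vv']_E+[vv']_{E^c}$ by inserting the indicators of $E$ and $E^c$ in the convolution $\wt v*\wt{v'}$. Define
$$
\wt{B(v,v')}(\ze)=\frac{m(\xi)}{i\la}\,\wt{[vv']_E}(\ze),
$$
so that $(\p_t+i\p_x^2)B(v,v')=m(D)[vv']_E$. Then $u=v+B(v,v)$ solves \eqref{meq} on $[0,1]$ with data $u_0$, provided that
\begin{equation}\label{fix}
v=\psi(t)S(t)\big(u_0-B(v,v)|_{t=0}\big)+\ci\,\cn(v),
\end{equation}
where
$$
\cn(v)=m(D)\big([v^2]_{E^c}+2vB(v,v)+B(v,v)^2\big).
$$
We will solve \eqref{fix} in $\cx^{s,b}$.

\subsection{The structure of the normal form}\label{sec:32}
An \emph{$X$-block at frequency $N$} is a function $f\ge0$ supported in $\xi\in I_N$, with $\|f\|_b\le1$. A \emph{$Y$-block at frequency $N$} is a function
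\begin{equation}\label{Y}
f=N^{-\frac12-2\de}\,\one_{I_N}\,(g_1*g_2),
\end{equation}
where $g_1,g_2$ are $X$-blocks supported in $\Pi$, at a balanced pair of frequencies $(K_1,K_2)$. We write $K=\min(K_1,K_2)$, and we denote by $\eta_1,\eta_2$ the spatial frequencies of $g_1,g_2$, so that $\xi=\eta_1+\eta_2$. On the support of a $Y$-block,
\begin{equation}\label{Ysupp}
K\le|\eta_j|<4K,\qquad N\le6K,\qquad\tau\ge K^2\ge N^2/36 .
\end{equation}
We will repeatedly use the inequality
\begin{equation}\label{mid}
\max_{j=1,2}|\xi'-\eta_j|\ge|\xi'-\xi/2|\qquad\text{for all }\xi'\in\R .
\end{equation}

\begin{lemma}\label{le:block}
Every block satisfies $\|f\|_{L^2}+\|f\|_{L^2_\xi L^1_\tau}\les1$. A $Y$-block at frequency $N$ also satisfies $\|\check f\|_{L^4_tL^2_x}\les N^{-\frac12-2\de}$.
\end{lemma}

\begin{proof}
For $X$-blocks this is clear. For $Y$-blocks, the $L^2$ bound follows from Lemma~\ref{le:tools}(iii). Next, $\sup_\xi\int g_1*g_2\,d\tau\le\prod_j\|g_j\|_{L^2_\xi L^1_\tau}\les1$, and $|I_N|\les N$. Finally, $\|\check g_1\check g_2\|_{L^4_tL^2_x}\les1$ by the $L^8_tL^4_x$ estimate.
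\end{proof}

We say that $u$ has \emph{envelope} $d=(d_N)$ if, for every $N$,
$$
\one_{I_N}w|\wt u|\le N\sum_j\alpha_jf_j,\qquad\alpha_j\ge0,\quad\sum_j\alpha_j\le d_N,
$$
where the $f_j$ are blocks at frequency $N$. Put $|d|_\si=\|N^{\si+1}d_N\|_{\ell^2}$. By Lemma~\ref{le:block}, $\|\jb\xi^\si\wt u\|_{L^2_\xi L^1_\tau}\les|d|_\si$. Hence, if $|d|_\si<\infty$, then
\begin{equation}\label{cont}
u\in C(\R;H^\si),\qquad\sup_t\|u(t)\|_{H^\si}\les|d|_\si .
\end{equation}
A function $v\in\cx^{\si,b}$ has the envelope $d_N(v)=N^{-1}\|\one_{I_N}w\wt v\|_b$, with one $X$-block for each $N$, and $|d(v)|_\si\sim\|v\|_{\cx^{\si,b}}$.

All our nonlinear estimates will be expressed through
$$
\Gamma(d,d')_N=N^{\be-\frac12}\sum_{N_1,N_2}N_{\min}^{4\de}\,d_{N_1}d'_{N_2},\qquad N_{\min}=\min(N,N_1,N_2),
$$
where the sum is over the pairs for which $I_{N_1}+I_{N_2}$ meets $I_N$.

\begin{lemma}\label{le:gamma}
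For $\si\ge s$, we have $|\Gamma(d,d')|_{\si+\theta}\les|d|_s|d'|_\si+|d|_\si|d'|_s$. The constant is uniform for $\si$ in bounded sets.
\end{lemma}

\begin{proof}
Put $\gamma=\frac12-\be-\theta\ge0$. If $N_2\le N_1/4$, then $N_1\sim N$ and $N_2\le N$. By \eqref{delta}, these terms contribute at most
$$
N^{-\theta}\sum_{N_1\sim N}d_{N_1}\sum_{N_2}N_2^{4\de-\gamma}d'_{N_2}\les N^{-\theta}|d'|_s\sum_{N_1\sim N}d_{N_1},
$$
which is acceptable. The case $N_1\le N_2/4$ is symmetric. In the remaining terms $N_1\sim N_2\gtrsim N$. Since $\si\ge s\ge-1$, Cauchy-Schwarz bounds their contribution by
$$
N^{-\theta-\gamma+4\de-(s+1)-(\si+1)}|d|_s|d'|_\si .
$$
After multiplication by $N^{\si+1+\theta}$, this is square summable by \eqref{delta}.
\end{proof}

\begin{lemma}\label{le:B}
The function $B(v,v')$ has envelope $C\,\Gamma(d(v),d(v'))$, and only $Y$-blocks are needed.
\end{lemma}

\begin{proof}
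We have $\one_\Pi\one_{I_{K_1}}|\wt v|\le K_1d_{K_1}(v)g_{K_1}$, where $g_{K_1}$ is an $X$-block supported in $\Pi$, and likewise for $v'$. By \eqref{onE},
$$
\one_{I_N}w|\wt{B(v,v')}|\les N^\be\sum_{(K_1,K_2)\text{ balanced}}d_{K_1}(v)d_{K_2}(v')\,\one_{I_N}(g_{K_1}*g'_{K_2}).
$$
The last factor is $N^{\frac12+2\de}$ times a $Y$-block, and it vanishes unless $N\les\min(K_1,K_2)$.
\end{proof}

\subsection{Bilinear, trilinear and quadrilinear estimates}\label{sec:33}
Since a $Y$-block is itself a product, the estimates of this section cover the quadratic, cubic and quartic terms of $\cn(v)$ at once. We start with a gain of half a derivative for products of blocks at separated frequencies.

\begin{lemma}\label{le:L2}
Let $f_1,f_2$ be blocks at frequencies $N_1\ge8N_2$, and let $F\ge0$. Then, for either sign,
$$
\iint f_1(\ze_1)f_2(\ze_2)F(\ze_1\pm\ze_2)\,d\ze_1d\ze_2\les N_1^{-1/2}\|F\|_{L^2}.
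$$
For two $X$-blocks, it is enough that $N_1\ge4N_2$.
\end{lemma}

\begin{proof}
For two $X$-blocks this is Lemma~\ref{le:tools}(ii). For two $Y$-blocks, Bernstein's inequality and Lemma~\ref{le:block} give $\|\check f_1\|_{L^4_tL^2_x}\|\check f_2\|_{L^4_tL^\infty_x}\les N_1^{-1/2}$.

Suppose that one of the blocks is a $Y$-block \eqref{Y}, at frequency $N'\in\{N_1,N_2\}$, and that the other is an $X$-block. Both $|\xi_1-\xi_2/2|$ and $|\xi_2-\xi_1/2|$ are at least $N_1/4$. By \eqref{mid} and symmetry, we may restrict to the region where $g_1$ is $N_1$-transversal to the $X$-block. Partition $\R$ into intervals $Q$ of length $N'$. If $\eta_1\in Q$, then $\eta_2$ lies in the $2N'$-neighborhood $Q^*$ of $-Q$. Freeze the variable of $g_2$ and apply Lemma~\ref{le:tools}(ii). This bounds the integral by
$$
C(N'N_1)^{-1/2}\|F\|_{L^2}\sum_Q\|\one_Qg_1\|_b\|\one_{Q^*}g_2\|_{L^1}.
$$
Now $\|\one_{Q^*}g_2\|_{L^1}\les(N')^{1/2}\|\one_{Q^*}g_2\|_b$, and the sets $Q^*$ have bounded overlap. Cauchy-Schwarz in $Q$ finishes the proof.
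\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:main}
Let $f_1,f_2$ be blocks at frequencies $N_1,N_2$. Let $h\ge0$ be supported in $\xi\in I_N$, with $\|h\|_{1-b}\le1$. Put
$$
J=\iint\kappa(\tau_1,\tau_2)f_1(\ze_1)f_2(\ze_2)h(\ze_1+\ze_2)\,d\ze_1d\ze_2,
$$
where the integral is over $E^c$ if both $f_j$ are $X$-blocks, and over $\R^2\times\R^2$ otherwise. Then
$$
J\les\frac{N^{1/2}}{N_1N_2}\,N_{\min}^{4\de}.
$$
\end{proposition}

\begin{proof}
Throughout, $\ze=\ze_1+\ze_2$ is the variable of $h$. Except in Case II.2, we only use $\kappa\le1$. Let $C_1=2^{12}$. Put $C_0=4$ if both $f_j$ are $X$-blocks, and $C_0=C_1$ otherwise.

\medskip
\noindent{\bf Case I: $N_1\ge C_0N_2$} (or the symmetric case). Here $N\sim N_1$ and $|\xi|\ge N_1/2$, and we need $J\les N_1^{-1/2}N_2^{-1+4\de}$.

The part of $h$ where $\jb\la\ge N_2^2$ has $L^2$ norm at most $N_2^{-1+2\de}$, so it is handled by Lemma~\ref{le:L2}. The other part is present only if $N_2\ge2$. It equals $N_2^{4\de}H$, where $H$ is an $X$-block supported in $|\la|\le N_2^2$. It remains to show that
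$$
J':=\iint f_1(\ze_1)f_2(\ze_2)H(\ze_1+\ze_2)\,d\ze_1d\ze_2\les N_1^{-1/2}N_2^{-1}.
$$
If $f_1$ is an $X$-block, we split it at $|\la_1|=N_1N_2/2$. This leaves four possibilities.

\smallskip
\emph{I.1. $f_1$ is an $X$-block supported in $|\la_1|\ge N_1N_2/2$.} Then $\|f_1\|_{L^2}\les(N_1N_2)^{-1/2}$. The pair $H,f_2$ combines into a function with $L^2$ norm $\les N_1^{-1/2}$. For a $Y$-block $f_2$ this is Lemma~\ref{le:L2}, and for an $X$-block it follows from $|\xi-\xi_2|=|\xi_1|\ge N_1$. Thus $J'\les N_1^{-1}N_2^{-1/2}$, which suffices.

\smallskip
\emph{I.2. $f_1$ is an $X$-block supported in $|\la_1|<N_1N_2/2$, and $f_2$ is an $X$-block.} By \eqref{res}, only $|\la_2|\ge N_1N_2$ contributes. On this set $f_2$ has $L^2$ norm at most $(N_1N_2)^{-1/2}$. Since $|\xi-\xi_1|=|\xi_2|\ge N_2$, the pair $H,f_1$ is $N_2$-transversal. Thus $J'\les(N_1N_2)^{-1/2}N_2^{-1/2}$.

\smallskip
\emph{I.3. $f_1$ is as in I.2, and $f_2$ is a $Y$-block \eqref{Y}.} By \eqref{Ysupp},
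$$
K^2\le\tau_2=\la-\la_1+\xi_2(\xi+\xi_1)\le11N_1N_2\le11N_1^2/C_1 .
$$
Hence $|\eta_j|<4K\le N_1/4$. Both pairs $f_1,g_1$ and $H,g_2$ are then $N_1$-transversal, and $J'\les N_2^{-1/2}N_1^{-1}$.

\smallskip
\emph{I.4. $f_1$ is a $Y$-block \eqref{Y}.} We have $|\xi-\xi_1/2|\ge N_1/4$. By \eqref{mid} and symmetry, we may assume that $H,g_1$ are $N_1$-transversal. Since $K_2\ge N_1/6\ge8N_2$, Lemma~\ref{le:L2} gives $\|g_2*f_2\|_{L^2}\les N_1^{-1/2}$. Thus $J'\les N_1^{-3/2}$.

\medskip
\noindent{\bf Case II: $C_0^{-1}<N_1/N_2<C_0$.} Put $M=\max(N_1,N_2)$. We have $N\les M$, and we need $J\les N^{\frac12+4\de}M^{-2}$. Fix $c=10^{-3}C_1^{-2}$. If $M\le2/c$, the bound follows from Lemma~\ref{le:tools}(iii) and Lemma~\ref{le:block}. So let $M>2/c$. In particular $N_1,N_2\ge2$.

Call a function \emph{near} if it is supported in $|\la|\le cM^2$, and \emph{far} if it is supported in $|\la|>cM^2$. By splitting, we may assume that $h$, and each $X$-block among $f_1,f_2$, is either near or far. A near $X$-block $f_j$ is supported in $\Pi$, while a far one satisfies
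\begin{equation}\label{far}
\|f_j\|_{L^2}\les M^{-1-2\de}.
\end{equation}
If $f_1,f_2$ are both near $X$-blocks, then $(N_1,N_2)$ is balanced and $f_1(\ze_1)f_2(\ze_2)$ is supported in $E$, so $J=0$. By symmetry, three configurations remain:
\begin{enumerate}
\item[(A)] $f_1$ is a far $X$-block and $f_2$ is any block;
\item[(B)] $f_1$ is a $Y$-block \eqref{Y} and $f_2$ is a near $X$-block;
\item[(C)] $f_1$ and $f_2$ are $Y$-blocks.
\end{enumerate}

\smallskip
\emph{II.1. $h$ is far.} Then $\|h\|_{L^2}\les M^{-1+2\de}$, so it suffices to show that
\begin{equation}\label{II1}
\|\one_{I_N}(f_1*f_2)\|_{L^2}\les N^{1/2}M^{-1-2\de}.
\end{equation}
In (A) this follows from \eqref{far}, Lemma~\ref{le:block} and Lemma~\ref{le:tools}(iii). In (C), Bernstein's inequality and Lemma~\ref{le:block} bound the left side by
$$
CN^{1/2}\|\check f_1\check f_2\|_{L^2_tL^1_x}\les N^{1/2}M^{-1-4\de}.
$$
In (B) with $N\ge cM$, we use $\|g_1*g_2*f_2\|_{L^2}\les1$. This gives $M^{-\frac12-2\de}$, which is \eqref{II1}. In (B) with $N<cM$, we have $|\xi_2-\xi_1/2|=|3\xi_2-\xi|/2\gtrsim M$. By \eqref{mid}, we may assume that $g_1,f_2$ are $M$-transversal. Apply Lemma~\ref{le:tools}(iii), with this pair in $L^2$ and $g_2$ in $L^2_\xi L^1_\tau$. We get $M^{-\frac12-2\de}N^{1/2}M^{-1/2}$, which is again \eqref{II1}.

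\smallskip
\emph{II.2. $h$ is near and $N<cM$.} Then $|\tau|\le2cM^2$ and
$$
\|h\|_b\les M^{4\de},\qquad\|\jb\la h\|_{L^2}\les M^{1+2\de}.
$$
Consider first the region where one of the $\tau_j$, say $\tau_1$, is at most $-cM^2$. By \eqref{Ysupp}, $f_1$ must then be an $X$-block, and it obeys \eqref{far} on this region. By \eqref{weight}, $\kappa\les\jb\la M^{-2}$. Lemma~\ref{le:tools}(iii) bounds this contribution by
$$
CM^{-2}N^{1/2}M^{-1-2\de}\|f_2\|_{L^2_\xi L^1_\tau}\|\jb\la h\|_{L^2}\les N^{1/2}M^{-2}.
$$
In the remaining region, $\tau_1,\tau_2>-cM^2$, and therefore $\tau_j\le3cM^2<N_j^2/36$ for $j=1,2$. By \eqref{Ysupp}, both $f_j$ are $X$-blocks. Also $|\la_j|\gtrsim M^2$, so both obey \eqref{far}. Lemma~\ref{le:tools}(iii), now with $h$ in $L^2_\xi L^1_\tau$, gives $N^{1/2}M^{-2-4\de}M^{4\de}$.

\smallskip
\emph{II.3. $h$ is near and $N\ge cM$.} Now $N\sim M$ and $|\xi|\sim M$. Write $h=M^{4\de}H$, where $\|H\|_b\les1$. With $J'$ as in Case I, we need $J'\les M^{-3/2}$.

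In (A), $\|f_1\|_{L^2}\les M^{-1}$. If $f_2$ is an $X$-block, then $H,f_2$ are $M$-transversal, because $|\xi-\xi_2|=|\xi_1|$. If $f_2$ is a $Y$-block, its two factors and $H$ combine into a function with $L^2$ norm $\les1$, and \eqref{Y} supplies $M^{-1/2}$. In both cases $J'\les M^{-3/2}$.

In (C), expand both blocks, which supplies $M^{-1}$. The four factors have frequencies $\eta_1,\dots,\eta_4$ with sum $\xi$, so $\sum_j(\xi-\eta_j)=3\xi$. At each point, therefore, one of them is $M$-transversal to $H$. This pair gives $M^{-1/2}$, and the other three factors give $1$.

In (B), \eqref{Y} supplies $M^{-1/2}$, and it suffices to divide $g_1,g_2,f_2,H$ into two $M$-transversal pairs. Where $|\eta_1-\eta_2|\ge|\xi_1|/10$, we take $g_1,g_2$ and $H,f_2$. Elsewhere,
$$
0.45\le\eta_j/\xi_1\le0.55,\qquad 0.5\,\xi_1^2\le\eta_1^2+\eta_2^2\le0.505\,\xi_1^2 .
$$
Since $g_1,g_2$ are supported in $\Pi$, it follows that $-0.51\le\la_1/\xi_1^2\le-0.48$. Moreover $|\la|+|\la_2|\le2cM^2\le0.01\,\xi_1^2$. Then \eqref{res} yields
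$$
-0.26\le\xi_2/\xi_1\le-0.23,\qquad0.74\le\xi/\xi_1\le0.77 .
$$
Hence the pairs $g_1,f_2$ and $g_2,H$ are $M$-transversal. This completes the proof.
\end{proof}

\subsection{End of the proof of well-posedness}\label{sec:34}

\subsubsection{The nonlinear estimate}
Let $u_1,u_2$ have envelopes $d,d'$, one of which uses only $Y$-blocks. By duality and Proposition~\ref{prop:main},
\begin{equation}\label{prod}
N^{-1}\big\|\one_{I_N}\jb\xi^\be w\,(|\wt u_1|*|\wt u_2|)\big\|_{b-1}\les\Gamma(d,d')_N .
\end{equation}
The same bound holds for the $E^c$ part of $|\wt v|*|\wt{v'}|$, with $d=d(v)$ and $d'=d(v')$. Combine this with Lemmas~\ref{le:gamma} and \ref{le:B} and with \eqref{cont}. For $\si\ge s$ and $\|v\|_{\cx^{s,b}}\le1$, we obtain
\begin{equation}\label{tame}
\|B(v,v)\|_{L^\infty_tH^{\si+\theta}}+\|\cn(v)\|_{\cx^{\si+\theta,b-1}}\le C_\si\|v\|_{\cx^{s,b}}\|v\|_{\cx^{\si,b}},
\end{equation}
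and $B(v,v)$ is continuous in time with values in $H^{\si+\theta}$. All the estimates are multilinear. So for $v,v'$ in the unit ball of $\cx^{s,b}$, we also have
\begin{multline}\label{diff}
\|B(v,v)-B(v',v')\|_{L^\infty_tH^{s+\theta}}+\|\cn(v)-\cn(v')\|_{\cx^{s+\theta,b-1}}\\
\les(\|v\|_{\cx^{s,b}}+\|v'\|_{\cx^{s,b}})\|v-v'\|_{\cx^{s,b}}.
\end{multline}

\subsubsection{Existence and smoothing}
Let $\|u_0\|_{H^s}<\ve_0$, with $\ve_0$ small. By Lemma~\ref{le:lin}, \eqref{tame} and \eqref{diff}, the right side of \eqref{fix} is a contraction on a ball of radius $C\ve_0$ in $\cx^{s,b}$. The fixed point $v$ is a Lipschitz function of $u_0$. It is also analytic, since the iterates are polynomials in $u_0$ that converge uniformly. Put $u=v+B(v,v)$. On $[0,1]$,
$$
u-S(t)u_0=B(v,v)-S(t)B(v,v)|_{t=0}+\ci\,\cn(v).
$$
Hence \eqref{smooth} follows from \eqref{diff} and Lemma~\ref{le:lin}, and \eqref{lip} follows from \eqref{smooth}.

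The estimates above depend only on the moduli of the Fourier transforms. They show that $|\wt u|*|\wt u|$ is integrable against Schwartz functions: use \eqref{prod} and its $E^c$ version, and for the remaining part the proof of Lemma~\ref{le:B}. By dominated convergence, the squares of the truncations of $u$ to $|\xi|\le M$ converge in $\mathcal S'$ as $M\to\infty$. The limit is the product $u^2$ used in Section~\ref{sec:31}, so $u$ solves \eqref{meq} in the sense of distributions for $0<t<1$.

\subsubsection{Uniqueness and persistence of regularity}
Let $u,u'\in C([0,T];H^2)$, $T\le1$, solve \eqref{eq} with the same data. Then $u_t,u'_t\in C([0,T];L^2)$, and so $V=u+u'\in L^2_xL^\infty_T$. The local smoothing estimate $\||\nabla|^{1/2}S(t)g\|_{L^\infty_xL^2_t}\les\|g\|_{L^2}$, \cite{KPV91}, and Bernstein's inequality at low frequencies give $\|S(t)g\|_{L^\infty_xL^2_T}\les\|g\|_{H^{-1/2}}$. Since $\be\le\frac12$, Duhamel's formula yields, for $T'\le T$,
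$$
\|u-u'\|_{L^\infty_xL^2_{T'}}\les\|V(u-u')\|_{L^1_{T'}L^2_x}\le(T')^{1/2}\|V\|_{L^2_xL^\infty_T}\|u-u'\|_{L^\infty_xL^2_{T'}}.
$$
Thus $u=u'$ for short time, and by iteration on $[0,T]$.

Now let $u_0\in H^\si$. If $\ve_0$ is small depending on $C_\si$, then \eqref{tame} keeps the iterates bounded in $\cx^{\si,b}$. Hence $v\in\cx^{\si,b}$ and $u\in C([0,1];H^\si)$. We fix one $\ve_0$ that works for all $\si\in[s,\bar s]$. After undoing the scaling, this proves local well-posedness. For $\si>\bar s$, the same argument gives an $H^\si$ solution for a time that depends only on $\si$ and on the $H^s$ norm of the data. Since $\|u(t)\|_{H^s}$ is bounded on $[0,T]$, finitely many such steps and uniqueness give $u\in C([0,T];H^\si)$.

All the positive statements of Theorem~\ref{theo:1} are now proved. \qed

\section{Regarding ill-posedness: proof of Theorem \ref{theo:2}}\label{sec:4}

Let $\wh{u_0}$ be bounded and supported in $|\xi|\le2N$, with $N\ge2$. Define $A_1=S(t)u_0$ and
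$$
A_n(t)=\sum_{k=1}^{n-1}\int_0^tS(t-t')\nab^\be[A_kA_{n-k}](t')\,dt',\qquad n\ge2.
$$
The function $\wh{A_n}$ is supported in $|\xi|\le2nN$. Suppose that
\begin{equation}\label{geom}
\sup_{0\le t\le T}\|A_n(t)\|_{L^2}\le C(u_0)\,2^{-n}\qquad\text{for all }n.
\end{equation}
Then for $|z|\le1$ the series $u^z=\sum_nz^nA_n$ converges in $C([0,T];H^k)$ for every $k$, and it is a smooth solution with data $zu_0$. We will verify \eqref{geom} with the help of the Catalan numbers $\mathfrak c_1=1$, $\mathfrak c_n=\sum_{k=1}^{n-1}\mathfrak c_k\mathfrak c_{n-k}\le4^{n-1}$.

\subsection{High-high interactions}\label{sec:41}
This is the mechanism used in \cite{BT,IO,K19}. Let $0\le\be\le1$, $\mu>0$, $0<\nu\le N$, and
$$
\wh{u_0}=\mu N\nu^{-1/2}\one_{\{N\le|\xi|\le N+\nu\}},\qquad T=\frac{1}{100N^2}.
$$
Then $\|u_0\|_{H^s}\sim\mu N^{s+1}$ and
$$
\rho:=TN^\be\|\wh{u_0}\|_{L^1}\sim\mu\nu^{1/2}N^{\be-1}.
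$$
On the support of $\wh{A_n}$ we have $\jb\xi^\be\le3nN^\be$. The factor $n$ is absorbed by the time integration, and induction gives
$$
|\wh{A_n}(t)|\le\mathfrak c_n(tN^\be)^{n-1}(\wh{u_0})^{*n},\qquad\|A_n(t)\|_{L^2}\le(4\rho)^{n-1}\|u_0\|_{L^2}.
$$
If $\rho$ is small, then \eqref{geom} holds, and the solution $u=\sum_nA_n$ satisfies $\|u^2-A_1^2\|_{L^1_x}\les\rho\mu^2N^2$.

Let $|\xi|\le\nu/2$. Then $\wh{u_0}(\xi)=0$ and $(\wh{u_0}*\wh{u_0})(\xi)\ge\mu^2N^2$. In the formula
$$
\wh u(T,\xi)=\jb\xi^\be\int_0^Te^{i(T-t)\xi^2}\wh{u^2}(t,\xi)\,dt,
$$
all the phases in the contribution of $A_1^2$ are less than $\frac1{10}$. So for small $\rho$,
\begin{equation}\label{lower}
|\wh u(T,\xi)|\gtrsim\mu^2\jb\xi^\be,\qquad|\xi|\le\nu/2 .
\end{equation}
We now make two choices of the parameters and let $N\to\infty$.

If $s<-1$, take $\mu=\log N$ and $\nu=\mu^{-3}$. Then $\rho\to0$ and $\|u_0\|_{H^s}\to0$, while $\|u(T)\|_{H^s}\gtrsim\mu^{1/2}\to\infty$. This proves (a) for $s<-1$.

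If $s=-1$ and $\be\le\frac12$, take $\mu=(\log N)^{-1/8}$ and $\nu=N$. Again $\rho\to0$ and $\|u_0\|_{H^{-1}}\to0$. By \eqref{lower}, the part of $u(T)$ at frequencies $|\xi|\le N/2$ has $H^{-\frac12-\be}$ norm
$$
\gtrsim\mu^2(\log N)^{1/2}\to\infty,
$$
whereas $S(T)u_0$ has no such frequencies. This proves (a) for $(\be,s)=(\frac12,-1)$, and (c) for $s=-1$, $\theta=\frac12-\be$.

\subsection{Low-high interactions}\label{sec:42}
Let $0\le\be\le1$, $s\ge-1$, $G>0$, $T=\ve\le\frac1{10}$, and
$$
\wh{u_0}=GN^{1-\be}\one_{[0,1/N]}+\ve N^{\frac12-s}\one_{[N,N+1/N]} .
$$
Data of this form are used in \cite{KO1}. In order to obtain smooth solutions, rather than solutions in the class of \cite{NW}, we have to sum the series in Sobolev spaces. We do so by moving the time integrals into the complex plane.

The functions $a_n(t,\xi)=e^{-it\xi^2}\wh{A_n}(t,\xi)$ vanish for $\xi<0$ and are entire in $t$. They satisfy $a_1=\wh{u_0}$ and, with $\xi_2=\xi-\xi_1$,
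\begin{equation}\label{rec}
a_n(t,\xi)=\frac{\jb\xi^\be}{2\pi}\sum_{k=1}^{n-1}\int_0^\xi\!\int_0^te^{-2it'\xi_1\xi_2}a_k(t',\xi_1)a_{n-k}(t',\xi_2)\,dt'd\xi_1 .
\end{equation}
Take $n=2$ and $N+\frac1{2N}\le\xi\le N+\frac3{2N}$. Only the low-high interaction contributes, and its phase is at most $4T$. Hence $|a_2(T,\xi)|\gtrsim G\ve^2N^{\frac12-s}$. Consequently, for any $\si$,
\begin{equation}\label{second}
\|u_0\|_{H^s}\les GN^{\frac12-\be}+\ve,\qquad\|A_2(T)\|_{H^\si}\gtrsim G\ve^2N^{\si-s}.
\end{equation}

\begin{lemma}\label{le:complex}
There is an absolute constant $c_0>0$ such that \eqref{geom} holds whenever, for some $K\in[1,N]$,
$$
GK^{-\be}+e^KN^{\be-\frac52-s}\le c_0 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal D=\{t\in\mathbf C:0\le-\im t\le\re t\le T\}$ and
$$
F_n(\xi)=\sup_{t\in\mathcal D}e^{K\xi(T-\re t)/N}|a_n(t,\xi)| .
$$
For $t\in\mathcal D$, take the $t'$ integral in \eqref{rec} along the segment from $0$ to $\frac12(\re t-\im t)(1-i)$, followed by the segment from there to $t$. This path stays in $\mathcal D$, and $\re t'$ increases along it. Moreover $|dt'|=\sqrt2\,|d\re t'|=\sqrt2\,|d\im t'|$. Therefore
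$$
\int_0^te^{-K\xi(\re t-\re t')/N}e^{-2\xi_1\xi_2|\im t'|}\,|dt'|\les\min\Big(1,\frac N{K\xi},\frac1{\xi_1\xi_2}\Big).
$$
Let $\mathcal K(\xi_1,\xi_2)$ be $\jb\xi^\be$ times this minimum. Then
$$
F_n(\xi)\les\sum_{k=1}^{n-1}\int_0^\xi\mathcal K(\xi_1,\xi_2)F_k(\xi_1)F_{n-k}(\xi_2)\,d\xi_1 .
$$
Since $0\le\be\le1$, we always have $\mathcal K\les(N/K)^\be$. If $\xi_1,\xi_2\ge N$, we also have $\mathcal K\les N^{\be-2}$. Put $\omega(\xi)=(N/K)^\be$ for $\xi<N$, and $\omega(\xi)=N^{\be-2}$ for $\xi\ge N$. This function is non-increasing, and the two bounds give
$$
\omega(\xi_1+\xi_2)\,\mathcal K(\xi_1,\xi_2)\les\omega(\xi_1)\,\omega(\xi_2).
$$
By induction, $\omega F_n\le C^{n-1}\mathfrak c_n(\omega F_1)^{*n}$. Hence
$$
\|\omega F_n\|_{L^2}\le\big(4C\|\omega F_1\|_{L^1}\big)^{n-1}\|\omega F_1\|_{L^2}.
$$
Finally, $\|\omega F_1\|_{L^1}\les GK^{-\be}+e^KN^{\be-\frac52-s}$, and $|\wh{A_n}(t)|\le N^{2-\be}\omega F_n$ for $t\in[0,T]$.
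\end{proof}

When \eqref{geom} holds, we have
$$
A_2(T)=\frac1{2\pi i}\oint_{|z|=1}u^z(T)\frac{dz}{z^3}=\frac1{2\pi i}\oint_{|z|=1}\big(u^z(T)-zS(T)u_0\big)\frac{dz}{z^3}.
$$
So each of the quantities $\|u^z(T)\|_{H^\si}$ and $\|u^z(T)-zS(T)u_0\|_{H^\si}$ is at least $\|A_2(T)\|_{H^\si}$ for some $z$ with $|z|=1$.

Let $\frac12<\be\le1$. Take $G=\ve^{-3}$, then $K$ large, and then $N$ large. Lemma~\ref{le:complex} applies, because $\be-\frac52-s\le-\frac12$. By \eqref{second}, we obtain a smooth solution with $\|u(0)\|_{H^s}\les\ve$ and $\|u(T)\|_{H^s}\gtrsim1/\ve$. As $\ve$ is arbitrarily small, this completes the proof of (a).

Let $\be\le\frac12$ and $\theta>\frac12-\be$. Take $\ve$ small, $K=1$, $G=\ve N^{\be-\frac12}$, and $N$ large. Then Lemma~\ref{le:complex} applies, $\|u_0\|_{H^s}\les\ve$, and
$$
\|A_2(T)\|_{H^{s+\theta}}\gtrsim\ve^3N^{\theta+\be-\frac12}\to\infty .
$$
This completes the proof of (c).

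\subsection{Non-existence for $\be>1$}\label{sec:43}
We test the equation against wave packets, as in the proof of the necessity of Mizohata's condition, \cite{Miz}. See \cite{KO2} for a recent use of this method to prove non-existence for derivative nonlinearities.

Let $s>\frac12$. Fix $0<r<\min(1,\be-1)$ and a Schwartz function $\phi$ with $\|\phi\|_{L^2}=1$ and $\wh\phi$ supported in $[-1,1]$. For large dyadic $N$, put
$$
W=N^r,\qquad\phi_N(x)=W^{1/2}e^{iNx}\phi(Wx).
$$
The functions $\wh{\phi_N}$ are supported in the disjoint intervals $[N-W,N+W]\subset[\frac34N,\frac54N]$.

Suppose that $u\in C([0,T];H^s)$ is a solution with $\re u(0,0)>0$. After shrinking $T$, we have $\re u(t,0)\ge c>0$ on $[0,T]$. Put $y(t)=(u(t),\phi_N)_{L^2}$, and let $u^\sharp$ be the part of $u$ at frequencies $|\xi|>N/4$. Then $y=(u^\sharp,\phi_N)$, and
$$
\|u^\sharp\|_{L^2_x}\les N^{-s},\qquad\|u^\sharp\|_{L^\infty_x}\les N^{\frac12-s}.
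$$
Here and below, the constants depend on $u$ but not on $N$ or $t$. The function $(u-u^\sharp)^2$ is orthogonal to $\nab^\be\phi_N$, so
$$
y'=(-iu^\sharp_{xx},\phi_N)+\big((2u-u^\sharp)u^\sharp,\nab^\be\phi_N\big).
$$
The first term equals $iN^2y+O(N^{1-s}W)$. For the second, fix $0<\alpha<\min(1,s-\frac12)$. Since $u(t)$ is bounded in $C^\alpha$, we have
$$
\|(u-u(t,0))\phi_N\|_{L^2}\les W^{-\alpha},\qquad\|(\nab^\be-\jb N^\be)\phi_N\|_{L^2}\les N^{\be-1}W .
$$
Thus the second term equals
$$
2\jb N^\be u(t,0)y+O\big(N^{\be-s}(W/N+W^{-\alpha}+N^{\frac12-s})\big).
$$
By the choice of $r$, there is $\gamma>0$ such that
$$
y'=\big(iN^2+2\jb N^\be u(t,0)\big)y+O(N^{\be-s-\gamma}).
$$
The real part of the coefficient is at least $2cN^\be$. Solving backwards from $t=T$, we find
\begin{equation}\label{gain}
|(u_0,\phi_N)|=|y(0)|\les e^{-2cTN^\be}+N^{-s-\gamma}.
\end{equation}

Now choose $g$ with $\wh g\in C_0^\infty$ and $g(0)=1$, and let
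$$
u_0=\ve'\Big(g+\sum_{j\ge j_0}j^{-2}2^{-js}\phi_{2^j}\Big).
$$
Then $\|u_0\|_{H^s}\les\ve'$, and $\re u_0(0)>0$ if $j_0$ is large, because $s>r/2$. For large $j$ we have $(u_0,\phi_{2^j})=\ve'j^{-2}2^{-js}$, which contradicts \eqref{gain}. This proves (b), and with it Theorem~\ref{theo:2}. \qed

\medskip
It remains to deduce the ``only if'' part of Theorem~\ref{theo:1}. If $\be\le1$ and $(\be,s)\notin\cw$, a solution map would have to agree with the smooth solutions of (a), and so it could not be continuous at the origin. If $\be>1$, part (b), applied with $\bar s$ in place of $s$, gives arbitrarily small data in $H^{\bar s}$ that have no solution in $C([0,T];H^{\bar s})$. \qed

\end{document}
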